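\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Low Mach number limit for large two-phase flows]
{Sharp low Mach number limit of the Navier--Stokes--Euler system for large ill-prepared data in $\R^3$}
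\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a viscous fluid and an inviscid fluid in $\R^3$, coupled by drag, when both have Mach number $\ep$. Li, Ni, Zhang and Zhang obtained a global $H^2$-error of order $\ep$ for small, well-prepared $H^3$ data. We treat $H^3$ data of any size, with no preparation. The compressible solutions exist and are uniformly bounded on $[0,T)$, $T\le\infty$, for all small $\ep$ if and only if the solution of the incompressible limit system exists and is bounded there. In that case the solenoidal velocities converge in $H^2$, uniformly in time, at the rate $\ep(a+\ep)$, where $a$ is the size of the acoustic part of the data. The convergence is thus of first order for ill-prepared data and of second order for well-prepared data. The acoustic part is of order $\ep^{1/p}(a+\ep)$ in Strichartz norms, which identifies the limiting pressures for well-prepared data. These rates are attained. To avoid a loss of derivatives in the inviscid phase, we pull the limit solution back by the acoustic displacement.
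\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
A cloud of particles that is carried by a viscous gas and stays close to local equilibrium can be modelled as a second fluid, exchanging momentum with the gas by friction; see \cite{Choi,CJ}. We study this model in the low Mach number scaling of Li, Ni, Zhang and Zhang \cite{LNZZ}. With the friction coefficient and the background densities normalized to one, it reads
\begin{equation}\label{NSE}
\left\{
\begin{aligned}
&\partial_t\rho_j+\dv(\rho_ju_j)=0,\qquad j=1,2,\\
&\rho_1(\partial_tu_1+u_1\cdot\nabla u_1)+\ep^{-2}\nabla P(\rho_1)=\mathcal Au_1+\rho_2(u_2-u_1),\\
&\rho_2(\partial_tu_2+u_2\cdot\nabla u_2)+\ep^{-2}\nabla\rho_2=\rho_2(u_1-u_2),
\end{aligned}\right.
\end{equation}
for $t\ge0$ and $x\in\R^3$. The index $1$ refers to the Navier--Stokes phase and the index $2$ to the Euler phase. The Mach number is $\ep\in(0,1)$, and
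\[
P(\rho)=A\rho^\gamma,\qquad \mathcal A=\mu\Delta+(\mu+\lambda)\nabla\dv,\qquad A>0,\quad\gamma\ge1,\quad\mu>0,\quad2\mu+\lambda>0 .
\]
The sound speeds are $c_1=\sqrt{P'(1)}$ and $c_2=1$. We put
\[
\rho_j=1+\ep q_j,\qquad W=(q_1,u_1,q_2,u_2),\qquad W|_{t=0}=W^0=(q_1^0,u_1^0,q_2^0,u_2^0).
\]
The data may depend on $\ep$. In \cite{LNZZ}, $W$ is written $(q^\ep,u^\ep,r^\ep,\omega^\ep)$.

\subsection{Related literature}
For fixed $\ep$, global solutions near equilibrium were constructed by Choi \cite{Choi} and, in critical spaces, by Li and Shou \cite{LS}. Hong and Jong \cite{HJ} let the Mach number vanish in the viscous phase only. The closest work is \cite{LNZZ}. It proves bounds uniform in $\ep$ for small $H^3$ data, and a global $H^2$-error of order $\ep$ when the data are also well prepared. A related kinetic model is studied in \cite{LNZ}. Large ill-prepared data for a two-fluid model with a single velocity are treated in \cite{LL}, on the torus and for finite times.

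For a single fluid the theory goes back to Klainerman and Majda \cite{KM}. Dispersion of sound was used for ill-prepared data by Ukai \cite{Ukai}, and through Strichartz estimates by Desjardins and Grenier \cite{DG}. Danchin \cite{Danchin} and Fujii \cite{Fujii} showed that a global incompressible Navier--Stokes flow yields global compressible flows for large data and small $\ep$. We follow their general scheme. They work in rougher spaces, use viscosity on the whole velocity, and obtain rates below $\ep^{1/2}$ in $\R^3$. For the compressible Euler equations on bounded time intervals, Cheng \cite{Cheng12,Cheng14} proved that the solenoidal velocity is accurate to order $\ep$ for ill-prepared data and to order $\ep^2$ for well-prepared data. Our estimate \eqref{E1} is a global two-phase counterpart of his results, and we borrow from him the idea of exploiting the time integral of the acoustic velocity.

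\subsection{The limiting system}
Let $\QQ=\nabla\Delta^{-1}\dv$ and $\PP=I-\QQ$. The mass equations give $\dv u_j=-\ep(\partial_tq_j+\dv(q_ju_j))$, and $\PP$ removes the singular terms from the velocity equations. The formal limit of $u=(u_1,u_2)$ is therefore a solution $v=(v_1,v_2)$ of
\begin{equation}\label{INS}
\left\{
\begin{aligned}
&\partial_tv_1+v_1\cdot\nabla v_1+\nabla\pi_1=\mu\Delta v_1+v_2-v_1,\\
&\partial_tv_2+v_2\cdot\nabla v_2+\nabla\pi_2=v_1-v_2,\\
&\dv v_1=\dv v_2=0,\qquad v|_{t=0}=v^0,
\end{aligned}\right.
\end{equation}
where $\pi_j=(-\Delta)^{-1}\dv\dv(v_j\otimes v_j)$.

\subsection{Main results}
Let $Z=(s_1,w_1,s_2,w_2)$, with scalars $s_j$ and vector fields $w_j$. For $k=2,3$ define
\begin{align*}
D_k(Z)&=\|\nabla Z\|_{H^{k-1}}^2+\|\nabla w_1\|_{H^k}^2+\|w_1-w_2\|_{H^k}^2,\\
\tn Z_{k,T}^2&=\sup_{0\le t<T}\|Z(t)\|_{H^k}^2+\int_0^TD_k(Z)\,{\rm d}t .
\end{align*}
These are the norms used in \cite{LNZZ}. A pair of vector fields $(w_1,w_2)$ is identified with $(0,w_1,0,w_2)$. A \emph{solution} on $[0,T)$ of \eqref{NSE} or \eqref{INS} is understood to belong to $\mathcal C([0,T);H^3)$, with the gradient of the first velocity in $L^2_{\rm loc}([0,T);H^3)$, and with positive densities. The acoustic part of the data and the initial solenoidal error are measured by
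\[
a=\|(q_1^0,\QQ u_1^0,q_2^0,\QQ u_2^0)\|_{H^2},\qquad d=\|\PP u^0-v^0\|_{H^2}.
\]
All constants may depend on $A,\gamma,\mu,\lambda$.

\begin{thm}[Uniform regularity for large data]\label{T1}
For every $M\ge1$ there are $\ep_0,\delta_0,K>0$, depending only on $M$, with the following property. Let $0<T\le\infty$ and $0<\ep\le\ep_0$, let $v$ be a solution of \eqref{INS} on $[0,T)$, and assume
\begin{equation}\label{Hyp}
\sup_{0\le t<T}\|v(t)\|_{H^3}\le M,\qquad\|W^0\|_{H^3}\le M,\qquad d\le\delta_0 .
\end{equation}
Then \eqref{NSE} has a unique solution on $[0,T)$ with data $W^0$. It satisfies $\frac12\le\rho_j\le\frac32$ and $\tn W_{3,T}\le K$.
\end{thm}

\begin{thm}[Quantitative low Mach number limit]\label{T2}
In the setting of Theorem \ref{T1}, put
\[
Y=\big(q_1-\ep c_1^{-2}\pi_1,\ \QQ u_1,\ q_2-\ep c_2^{-2}\pi_2,\ \QQ u_2\big).
\]
Then, for $2<p<\infty$ and $\frac1p+\frac3\ell=\frac12$,
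\begin{align}
\tn{\PP u-v}_{2,T}&\le C\big(d+\ep(a+\ep)\big),\label{E1}\\
\tn Y_{2,T}&\le C(a+d+\ep),\label{E2}\\
\|Y\|_{L^p(0,T;L^\ell)}&\le C_p\,\ep^{1/p}(a+d+\ep),\label{E3}
\end{align}
where $C$ depends only on $M$, and $C_p$ only on $M$ and $p$.
\end{thm}

\begin{rem}
The well-prepared data of \cite[Theorem 1.3]{LNZZ} satisfy $a+d=O(\ep)$. For them, \eqref{E1} and \eqref{E2} add up to the error estimate of that theorem, now without smallness. If moreover $d=O(\ep^2)$, the solenoidal error is $O(\ep^2)$. For ill-prepared data one only has $a\le M$. With $d=O(\ep)$ the solenoidal error is then still $O(\ep)$, in the same norm and at the same regularity as in \cite{LNZZ}.
\end{rem}

\begin{rem}
If $a+d=O(\ep)$, then \eqref{E3} gives the convergence of the pressures:
\[
\big\|\ep^{-2}(\rho_j-1)-c_j^{-2}\pi_j\big\|_{L^p(0,T;L^\ell)}=O(\ep^{1/p}).
\]
Convergence of this quantity in $\mathcal C([0,\infty);H^2)$ is asserted in \cite[Theorem 1.3]{LNZZ}. The error estimate there only gives boundedness in that norm, and convergence can fail already at $t=0$: take $v=0$ and $W^0=(\ep\phi,0,0,0)$ with a fixed small $\phi\ne0$.
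\end{rem}

The hypothesis on $v$ is necessary, and the three rates cannot be improved.

\begin{thm}[Optimality]\label{T3}
Let $0<T\le\infty$ and let $v^0\in H^3$ be divergence free.

{\rm(i)} Suppose that, along a sequence $\ep\to0$, system \eqref{NSE} has solutions on $[0,T)$ with $\sup_t\|W\|_{H^3}\le M'$ and $d\to0$. Then \eqref{INS} has a solution on $[0,T)$, and $\sup_t\|v\|_{H^3}\le M'$.

{\rm(ii)} Let $v$ be a solution of \eqref{INS} on $[0,T)$ that is bounded in $H^3$, with $v_2^0\ne0$. There are $\phi\in C_c^\infty(\R^3)$ and $\theta,\theta_p>0$ such that, for all small $\ep$ and all $\alpha\in[\ep,1]$, the solution with $W^0=(0,v_1^0,0,v_2^0+\alpha\nabla\phi)$ satisfies
\[
\sup_t\|\PP u_2-v_2\|_{L^2}\ge\theta\ep\alpha,\qquad\sup_t\|\QQ u_2\|_{L^2}\ge\theta\alpha,\qquad\|\QQ u_2\|_{L^p(0,T;L^\ell)}\ge\theta_p\ep^{1/p}\alpha .
\]
For these data $d=0$ and $a=\alpha\|\nabla\phi\|_{H^2}$.
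\end{thm}

For any finite $T$ below the lifespan of $v$, the bound on $v$ in \eqref{Hyp} holds for some $M$. We do not determine which large data generate a global bounded $v$; by Theorems \ref{T1} and \ref{T3}(i), this is equivalent to the uniform global problem for \eqref{NSE}. The following global statement is unconditional.

\begin{cor}\label{Cor}
For every $M\ge1$ there is $\delta>0$ such that, if $\|W^0\|_{H^3}\le M$ and $\|\PP u^0\|_{L^2}\le\delta$, the solution of \eqref{INS} with $v^0=\PP u^0$ is global and bounded in $H^3$. The conclusions of Theorems \ref{T1} and \ref{T2} then hold with $T=\infty$ and $d=0$, with constants depending only on $M$.
\end{cor}

\subsection{Strategy of the proofs}
After symmetrization, the $H^3$ energy is controlled by the $L^2_tW^{1,\infty}_x$ norm of the solution. We show that this norm is close to that of $v$. For the acoustic part we apply the free Strichartz estimate on unit time intervals, with viscosity and drag as source terms. The dissipation makes the resulting bounds square summable.

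The main difficulty is \eqref{E1}. The solenoidal error is forced by $\curl v_j\times\QQ u_j$, which is of order one. By the mass equation, $\QQ u_j=-\partial_tX_j+O(\ep)$ with $X_j=\ep\nabla\Delta^{-1}q_j$, so an integration by parts in time gains a factor $\ep$. But it produces $X_2\times\partial_t\curl v_2$, which lies only in $H^1$, and the Euler phase has no smoothing to compensate. Instead, we compare $u_j$ with the pull-back of $v_j$, as a one-form, by $x\mapsto x+X_j(t,x)$. The pull-back solves a transport equation whose velocity contains $\QQ u_j$, so the dangerous term cancels and the remainders lie in $H^2$. This device is in the spirit of the generalized Lagrangian mean of Andrews and McIntyre \cite{AM}.

\subsection{Outline of this paper}
Section 2 collects the tools. Sections 3 and 4 contain the estimates for \eqref{NSE} and \eqref{INS}, respectively. The solenoidal error is estimated in Section 5, where the main results are then proved.

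\section{Preliminaries}

\subsection{Notations}
We write $\langle f,g\rangle_k=\sum_{|\alpha|\le k}\int\partial^\alpha f\cdot\partial^\alpha g\,{\rm d}x$ for the inner product of $H^k$. All components are combined in the Euclidean way. We set $L^p_TE=L^p(0,T;E)$ and
\[
\|f\|_{N^k}=\|f\|_{\dot H^{-1}}+\|f\|_{H^k}.
\]
The constant in $\lesssim$ depends only on $A,\gamma,\mu,\lambda$, and further dependence is shown by a subscript. No constant depends on $\ep$ or $T$. The letter $\kappa$ denotes a small positive constant of the same kind. The Jacobian matrix of $\Psi$ is $D\Psi=(\partial_k\Psi^i)_{i,k}$.

\subsection{Analytic tools}
The first lemma is standard. It follows from the Leibniz rule, the H\"older, Sobolev and Gagliardo--Nirenberg inequalities, the embedding $L^{6/5}\subset\dot H^{-1}$, and integration by parts.

\begin{lem}
For $g\in L^6$ we have $\|g\|_{L^6}+\|g\|_{L^\infty}+\|\nabla g\|_{L^3}\lesssim\|\nabla g\|_{H^1}$, and
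\begin{gather}
\|fg\|_{H^k}\lesssim\|f\|_{H^k}\|\nabla g\|_{H^1}\quad(k=0,1,2),\qquad\|fg\|_{H^3}\lesssim\|f\|_{H^3}\|\nabla g\|_{H^2},\label{prod}\\
\|fg\|_{N^2}\lesssim\|f\|_{H^2}\|g\|_{H^2},\label{prodN}\\
|\langle f,g\rangle_2|\lesssim\|f\|_{N^2}\|\nabla g\|_{H^1},\qquad|\langle f,g\rangle_k|\lesssim\|f\|_{N^{k-1}}\|\nabla g\|_{H^k}\quad(k=2,3),\label{dual}\\
\|\nabla f\|_{L^\infty}\lesssim\min\Big\{\|f\|_{L^\infty}^{\frac13}\|\nabla^3f\|_{L^2}^{\frac23},\ \|f\|_{L^2}^{\frac16}\|\nabla^3f\|_{L^2}^{\frac56},\ \|\nabla f\|_{L^2}^{\frac14}\|\nabla^3f\|_{L^2}^{\frac34}\Big\}.\label{GN}
\end{gather}
\end{lem}

\begin{lem}[Strichartz estimate; see \cite{KT}]\label{Str}
If $2<p<\infty$ and $\frac1p+\frac3\ell=\frac12$, then $\|e^{it|D|}f\|_{L^p(\R;L^\ell(\R^3))}\lesssim_p\|\nabla f\|_{L^2}$.
\end{lem}

We also use the classical local theory. For \eqref{NSE} it is that of symmetric hyperbolic--parabolic systems \cite{Kawashima}. For \eqref{INS} it is the energy method of \cite[Chapter 3]{MB}. See also \cite{Choi,LNZZ}.

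\begin{lem}\label{Loc}
For fixed $\ep$ and $W^0\in H^3$ with $\inf\rho_j(0)>0$, system \eqref{NSE} has a unique maximal solution. It continues as long as its $H^3$ norm stays bounded and the densities stay bounded away from zero. For divergence-free $v^0\in H^3$, system \eqref{INS} has a unique maximal solution, which continues as long as its $H^3$ norm stays bounded.
\end{lem}

The last tool concerns pull-backs by maps close to the identity.

\begin{lem}\label{Pull}
There is $\eta_0>0$ with the following property. Let $X\in L^6$ be a vector field with $\nabla X\in H^3$ and $\eta:=\|\nabla X\|_{H^2}\le\eta_0$. Then $\Psi={\rm id}+X$ is a $C^2$ diffeomorphism of $\R^3$, the operator
\[
\cT f=(D\Psi)^\top(f\circ\Psi)
\]
maps $H^3$ vector fields to $H^3$, and
\begin{gather}
\|(D\Psi)^{-1}-I\|_{H^2}\lesssim\eta,\quad\|\nabla(f\circ\Psi)\|_{H^1}\lesssim\|\nabla f\|_{H^1},\quad\|\curl\cT f\|_{H^2}\lesssim\|\nabla f\|_{H^2},\label{Pa}\\
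\|f\circ\Psi-f\|_{H^k}+\|\cT f-f\|_{H^k}\lesssim\eta\|\nabla f\|_{H^k}\quad(k=1,2),\label{Pb}\\
\|\curl(\cT f-f)\|_{H^2}\lesssim\eta\|\nabla f\|_{H^3},\qquad\|\cT f-f\|_{\dot H^{-1}}\lesssim\eta\|f\|_{L^2}.\label{Pc}
\end{gather}
Moreover,
\begin{equation}\label{Id1}
\cT\nabla\pi=\nabla(\pi\circ\Psi),\qquad\cT(\curl f\times w)=\curl\cT f\times(D\Psi)^{-1}(w\circ\Psi).
\end{equation}
If $X$ and $f$ depend on time, with $\partial_tX\in\mathcal C_tH^3$ and $f\in\mathcal C_tH^3\cap\mathcal C^1_tH^1$, then
\begin{equation}\label{Id2}
\partial_t\cT f=\cT\partial_tf+\curl\cT f\times(D\Psi)^{-1}\partial_tX+\nabla\big(\partial_tX\cdot(f\circ\Psi)\big).
\end{equation}
\end{lem}

\begin{proof}
By density we may take $f$ smooth. For small $\eta_0$ we have $\|DX\|_{L^\infty}\le\frac12$. Hence the maps $\Psi_\vartheta={\rm id}+\vartheta X$, $0\le\vartheta\le1$, are diffeomorphisms with Jacobians bounded above and below. The chain rule and $\|\nabla^2X\|_{L^3}\lesssim\eta$ give
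\begin{equation}\label{comp}
\|f\circ\Psi_\vartheta\|_{H^k}\lesssim\|f\|_{H^k}\qquad(k=0,1,2).
\end{equation}
Together with $\nabla(f\circ\Psi)=(D\Psi)^\top(\nabla f)\circ\Psi$, this gives the second bound in \eqref{Pa} and $\cT H^3\subset H^3$. Put $J=D\Psi$ and $J^*=(\det J)J^{-1}$. Since $H^2$ is an algebra, $J^{-1}-I$, $J^*-I$ and $\det J-1$ are $O(\eta)$ in $H^2$. The chain rule also gives
\begin{equation}\label{curl}
\curl\cT f=J^*(\curl f)\circ\Psi,
\end{equation}
which completes the proof of \eqref{Pa}. Next,
\[
f\circ\Psi-f=\int_0^1X\cdot(\nabla f)\circ\Psi_\vartheta\,{\rm d}\vartheta,\qquad\cT f-f\circ\Psi=(DX)^\top(f\circ\Psi).
\]
We apply \eqref{prod}, with $g=X$ in the first formula and $g=f\circ\Psi$ in the second, and obtain \eqref{Pb}. The first bound in \eqref{Pc} follows from \eqref{curl} and from \eqref{Pb} applied to $\curl f$. For the second, a change of variables gives, for a test field $\varphi$,
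\[
\int(\cT f-f)\cdot\varphi\,{\rm d}x=\int(f\circ\Psi)\cdot\big[(DX)\varphi+(\varphi-\varphi\circ\Psi)+(1-\det J)\,\varphi\circ\Psi\big]\,{\rm d}x .
\]
The $L^2$ norm of the bracket is $\lesssim\eta\|\varphi\|_{L^6}+\|X\|_{L^\infty}\|\nabla\varphi\|_{L^2}\lesssim\eta\|\nabla\varphi\|_{L^2}$.

Finally, the algebraic identity $J^\top(\xi\times y)=J^*\xi\times J^{-1}y$ and \eqref{curl} show that
\[
J^\top\big((\curl f)\circ\Psi\times y\big)=\curl\cT f\times J^{-1}y\qquad\text{for every }y\in\R^3 .
\]
The choice $y=w\circ\Psi$ gives the second identity in \eqref{Id1}; the first is the chain rule. The choice $y=\partial_tX$ gives \eqref{Id2}, because the $i$th component of $\partial_t\cT f-\cT\partial_tf-\nabla(\partial_tX\cdot f\circ\Psi)$ is $\sum_{k,l}\partial_i\Psi^k\,\partial_tX^l\,(\partial_lf^k-\partial_kf^l)\circ\Psi$.
\end{proof}

\section{A priori estimates for the compressible two-phase model}

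In this section $W$ is a solution of \eqref{NSE} on $[0,T)$ such that
\begin{equation}\label{Boot}
\tn W_{3,T}\le K,\qquad K\ge1,\qquad\ep K\le\eta_1 .
\end{equation}
Here $\eta_1>0$ is a small constant that depends only on $A,\gamma,\mu,\lambda$. In particular $\frac12\le\rho_j\le\frac32$.

\subsection{Symmetrization}
We use the variables of Makino, Ukai and Kawashima \cite{MUK}. Let $\beta_1=\frac{\gamma-1}2$, $\beta_2=0$ and
\[
\sigma_j=\frac{c_j}\ep\int_1^{\rho_j}s^{\beta_j-1}\,{\rm d}s,\qquad V=(\sigma_1,u_1,\sigma_2,u_2).
\]
Then $\sigma_j-c_jq_j=\ep q_j^2\chi_j(\ep q_j)$ with $\chi_j$ smooth near $0$. By \eqref{prod},
\begin{equation}\label{sq}
\|\sigma_j-c_jq_j\|_{H^k}\lesssim\ep\|q_j\|_{H^k}\|\nabla q_j\|_{H^{k-1}}\qquad(k=2,3).
\end{equation}
For small $\eta_1$ it follows that $\|\sigma_j\|_{H^k}\sim\|q_j\|_{H^k}$ and $D_k(V)\sim D_k(W)$, with constants independent of $K$. Since $c_j\rho_j^{\beta_j}=c_j+\ep\beta_j\sigma_j$, system \eqref{NSE} becomes
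\begin{equation}\label{Sym}
\partial_tV+\ep^{-1}\cL V-\cD V+B(V,V)=\mathbf G,\qquad\mathbf G=(0,G,0,0).
\end{equation}
Here, for $Z=(s_j,w_j)_{j=1,2}$ and $Z'=(s_j',w_j')_{j=1,2}$,
\begin{align*}
\cL Z&=(c_j\dv w_j,\ c_j\nabla s_j)_{j=1,2},\qquad\cD Z=(0,\ \mathcal Aw_1+w_2-w_1,\ 0,\ w_1-w_2),\\
B(Z',Z)&=\big(w_j'\cdot\nabla s_j+\beta_js_j'\dv w_j,\ \ w_j'\cdot\nabla w_j+\beta_js_j'\nabla s_j\big)_{j=1,2},\\
G&=-\ep q_1\rho_1^{-1}\mathcal Au_1+\ep(q_2-q_1)\rho_1^{-1}(u_2-u_1).
\end{align*}
By \eqref{prodN},
\begin{equation}\label{Gest}
\|G\|_{N^2}\lesssim\ep\|(q_1,q_2)\|_{H^2}D_3(V)^{1/2}.
\end{equation}

\begin{lem}
We have
\begin{align}
\|B(Z',Z)\|_{H^k}&\lesssim\|\nabla Z'\|_{H^1}\|\nabla Z\|_{H^k}\quad(k=1,2),\label{B1}\\
|\langle B(Z',Z),Z\rangle_2|&\lesssim\|\nabla Z'\|_{H^2}\|\nabla Z\|_{H^1}\|Z\|_{H^2},\label{B2}\\
|\langle B(Z,Z),Z\rangle_3|&\lesssim|\langle B(Z,Z),Z\rangle_0|+\|\nabla Z\|_{L^\infty}\|\nabla Z\|_{H^2}^2 .\label{B3}
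\end{align}
\end{lem}

\begin{proof}
We can write $B(Z',Z)=\sum_iB_i(Z')\partial_iZ$, with symmetric matrices $B_i(Z')$ that are linear in $Z'$. Then \eqref{B1} follows from \eqref{prod}. The zero-order term in \eqref{B2} is $\lesssim\|Z'\|_{L^\infty}\|\nabla Z\|_{L^2}\|Z\|_{L^2}$. For $|\alpha|\ge1$, symmetry and an integration by parts give
\[
|\langle\partial^\alpha B(Z',Z),\partial^\alpha Z\rangle_0|\lesssim\Big(\|\nabla Z'\|_{L^\infty}\|\partial^\alpha Z\|_{L^2}+\sum_i\|[\partial^\alpha,B_i(Z')]\partial_iZ\|_{L^2}\Big)\|\partial^\alpha Z\|_{L^2}.
\]
For $|\alpha|\le2$ the commutator is $\lesssim\|\nabla Z'\|_{L^\infty}\|\nabla Z\|_{H^1}+\|\nabla^2Z'\|_{L^3}\|\nabla Z\|_{L^6}$. For $Z'=Z$ and $|\alpha|\le3$ it is $\lesssim\|\nabla Z\|_{L^\infty}\|\nabla Z\|_{H^2}$, by Moser's commutator estimate \cite{KM}.
\end{proof}

As usual, $H^3$ energy computations are performed on the mollified equation. Friedrichs' commutator lemma then allows one to pass to the limit in their time-integrated form. The $H^2$ computations below need no regularization.

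\subsection{Linear estimates}
The first estimate uses a cross term of Matsumura--Nishida type \cite{MN}, as in \cite{LNZZ}.

\begin{lem}\label{Lin}
For $k=2,3$ there is a functional $E_k(Z)\sim\|Z\|_{H^k}^2$ such that solutions of $\partial_tZ+\ep^{-1}\cL Z-\cD Z=F$ satisfy
\[
\ddt E_k(Z)+\kappa D_k(Z)\le2\langle F,Z\rangle_k+C\ep^2\|F\|_{H^{k-1}}^2 .
\]
\end{lem}

\begin{proof}
Put $D'=\|\nabla w_1\|_{H^k}^2+\|w_1-w_2\|_{H^k}^2$. The operator $\cL$ is skew-symmetric, and $-\langle\mathcal Aw,w\rangle_k\ge\min(\mu,2\mu+\lambda)\|\nabla w\|_{H^k}^2$. Hence
\[
\ddt\|Z\|_{H^k}^2+\kappa D'\le2\langle F,Z\rangle_k .
\]
The quantity $I=\ep\sum_j\langle w_j,\nabla s_j\rangle_{k-1}$ satisfies $|I|\lesssim\|Z\|_{H^k}^2$ and
\[
\frac{{\rm d}I}{{\rm d}t}=\sum_j\Big(c_j\|\dv w_j\|_{H^{k-1}}^2-c_j\|\nabla s_j\|_{H^{k-1}}^2+\ep\langle(\cD Z+F)_{w_j},\nabla s_j\rangle_{k-1}-\ep\langle\dv w_j,F_{s_j}\rangle_{k-1}\Big),
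\]
where subscripts denote components. Since $\|\nabla w_2\|_{H^{k-1}}^2+\|\cD Z\|_{H^{k-1}}^2\lesssim D'$, we get
\[
\frac{{\rm d}I}{{\rm d}t}+\kappa\|\nabla(s_1,s_2)\|_{H^{k-1}}^2\lesssim D'+\ep^2\|F\|_{H^{k-1}}^2 .
\]
It remains to take $E_k=\|Z\|_{H^k}^2+\kappa'I$ with $\kappa'>0$ small.
\end{proof}

We write $Z^\ac=(s_1,\QQ w_1,s_2,\QQ w_2)$ for the acoustic part of $Z$.

\begin{lem}\label{Disp}
Let $\partial_tZ+\ep^{-1}\cL Z=H$ on $[0,T)$, $T\le\infty$, and let $(p,\ell)$ be as in Lemma \ref{Str}. Then
\[
\|Z^\ac\|_{L^2_TL^\ell}+\|Z^\ac\|_{L^p_TL^\ell}\lesssim_p\ep^{1/p}\big(\|\nabla Z(0)\|_{L^2}+\|\nabla Z\|_{L^2_TL^2}+\|\nabla H\|_{L^2_TL^2}\big).
\]
\end{lem}

\begin{proof}
The function $\varphi=s_j+i|D|^{-1}\dv w_j$ solves $\partial_t\varphi-ic_j\ep^{-1}|D|\varphi=h$, with $\|\nabla h\|_{L^2}\lesssim\|\nabla H\|_{L^2}$. The Riesz transforms are bounded on $L^\ell$, so it suffices to estimate $\varphi$.

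Let $I_n=[n,n+1)\cap[0,T)$, for the integers $0\le n<T$. For $n\ge1$ and $t_0\in I_{n-1}$, Duhamel's formula from time $t_0$, Minkowski's inequality and Lemma \ref{Str} with time rescaled give
\[
\|\varphi\|_{L^p(I_n;L^\ell)}\lesssim_p\ep^{1/p}\big(\|\nabla\varphi(t_0)\|_{L^2}+\|\nabla h\|_{L^2(I_{n-1}\cup I_n;L^2)}\big).
\]
We square this and average over $t_0\in I_{n-1}$. For $n=0$ we use the same estimate with $t_0=0$. Summing over $n$, we bound $(\sum_n\|\varphi\|_{L^p(I_n;L^\ell)}^2)^{1/2}$ by the desired right-hand side. Since $p>2$ and $|I_n|\le1$, this quantity dominates both $\|\varphi\|_{L^2_TL^\ell}$ and $\|\varphi\|_{L^p_TL^\ell}$.
\end{proof}

\subsection{Nonlinear estimates}

\begin{prop}\label{Apriori}
Under \eqref{Boot}, there is $C_0\ge1$, independent of $K$, such that
\begin{align}
\tn W_{3,T}&\le C_0\|W^0\|_{H^3}\exp\big(C_0\|V\|_{L^2_TW^{1,\infty}}^2\big),\label{En}\\
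\|V^\ac\|_{L^2_TL^\infty}&\lesssim_K\ep^{1/4}.\label{Sm}
\end{align}
\end{prop}

\begin{proof}
Apply Lemma \ref{Lin} with $k=3$ and $F=\mathbf G-B(V,V)$. By \eqref{B3}, \eqref{dual}, \eqref{Gest} and \eqref{B1},
\[
|\langle F,V\rangle_3|\lesssim\|V\|_{W^{1,\infty}}\|V\|_{H^3}D_3(V)^{1/2}+\ep KD_3(V),\qquad\|F\|_{H^2}\lesssim KD_3(V)^{1/2}.
\]
For small $\eta_1$, Young's inequality yields
\[
\ddt E_3(V)+\frac\kappa2D_3(V)\lesssim\|V\|_{W^{1,\infty}}^2E_3(V),
\]
and Gronwall's lemma gives \eqref{En}.

Next, $H=\cD V+F$ satisfies $\|H\|_{L^2_TH^2}\lesssim_K1$. Lemma \ref{Disp} with $(p,\ell)=(4,12)$, applied to $V$ and to its first derivatives, gives $\|V^\ac\|_{L^2_TW^{1,12}}\lesssim_K\ep^{1/4}$. This implies \eqref{Sm}.
\end{proof}

\section{Analysis of the limiting incompressible system}

In this section $v$ is a solution of \eqref{INS} on $[0,T)$ with $\sup_t\|v\|_{H^3}\le M$, where $M\ge1$.

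\subsection{Dissipation of bounded solutions}

\begin{lem}\label{Lim}
There is $K_1=K_1(M)$ such that $\tn v_{3,T}+\|v\|_{L^2_TW^{1,\infty}}\le K_1$.
\end{lem}

\begin{proof}
Put $\Theta=\|\nabla v_1\|_{L^2}^2+\|v_1-v_2\|_{L^2}^2$. The $L^2$ energy identity gives $\int_0^T\Theta\,{\rm d}t\lesssim M^2$. The last two bounds in \eqref{GN}, applied to $v_1-v_2$ and to $v_1$ respectively, give $\|\nabla v\|_{L^\infty}^{12}\lesssim_M\Theta$. Since $\langle B(v,v),v\rangle_0=0$, the $H^3$ energy identity and \eqref{B3} give
\[
\ddt\|v\|_{H^3}^2+\kappa D_3(v)\le C\|\nabla v\|_{L^\infty}\|\nabla v\|_{H^2}^2\le\frac\kappa2D_3(v)+C'M^2\|\nabla v\|_{L^\infty}^{12}.
\]
Here we used $Cx\le\frac\kappa2+C'x^{12}$ for $x\ge0$. Integration in time bounds $\tn v_{3,T}$. Finally, $\|v\|_{W^{1,\infty}}^2\lesssim D_3(v)$.
\end{proof}

\subsection{Pressure estimates}
Following \cite{LNZZ}, we add the pressures to $v$ and set
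\[
\bar V=(\ep c_1^{-1}\pi_1,\ v_1,\ \ep c_2^{-1}\pi_2,\ v_2).
\]

\begin{lem}\label{Press}
We have $\|\pi_j\|_{H^3}\lesssim_M\min\{1,D_3(v)^{1/2}\}$, and
\[
\partial_t\bar V+\ep^{-1}\cL\bar V-\cD\bar V+B(\bar V,\bar V)=\bar R,\qquad\|\bar R\|_{N^2}\lesssim_M\ep D_3(v)^{1/2}.
\]
\end{lem}

\begin{proof}
By \eqref{prod}, $\|\pi_j\|_{H^3}\lesssim\|v_j\|_{H^3}\|\nabla v_j\|_{H^2}$. Since $\ep^{-1}\cL\bar V=(0,\nabla\pi_1,0,\nabla\pi_2)$, system \eqref{INS} gives
\[
\bar R=\big(\ep c_j^{-1}(\partial_t\pi_j+v_j\cdot\nabla\pi_j),\ \ \ep^2\beta_jc_j^{-2}\pi_j\nabla\pi_j\big)_{j=1,2}.
\]
From $\partial_tv=\cD v-\PP B(v,v)$ we get $\|\partial_tv\|_{H^2}\lesssim_MD_3(v)^{1/2}$. The operator $(-\Delta)^{-1}\dv\dv$ is bounded on $N^2$, so \eqref{prodN} gives $\|\partial_t\pi_j\|_{N^2}\lesssim\|v_j\|_{H^2}\|\partial_tv_j\|_{H^2}$. The other two terms are bounded by \eqref{prodN} directly.
\end{proof}

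\section{Quantitative low Mach number limit}

Throughout this section we write
\[
e=\PP u-v,\qquad m=\sup_{0\le t<T}\|(q_1,q_2)(t)\|_{H^2},\qquad\Lambda^2=D_3(V)+D_3(v).
\]

\subsection{The solenoidal error}

\begin{prop}\label{Sol}
Assume \eqref{Boot}, with $\eta_1$ small enough, and let $v$ be a solution of \eqref{INS} with $\tn v_{3,T}\le K$. Then
\[
\tn e_{2,T}\lesssim_Kd+\ep m .
\]
\end{prop}

\begin{proof}
Note that $\int_0^T\Lambda^2\,{\rm d}t\lesssim K^2$.

\emph{Step 1: the pulled-back solution.} Let $X_j=\ep\nabla\Delta^{-1}q_j$. Then $X_j\in L^6$, $\nabla X_j\in H^3$ and $\|\nabla X_j\|_{H^2}\lesssim\ep m\le\eta_1$. So Lemma \ref{Pull} applies with $\eta\lesssim\ep m$. Let $\Psi_j$ and $\cT_j$ be the corresponding map and pull-back. The mass equation gives
\[
\partial_tX_j=-\QQ(\rho_ju_j)=-\QQ u_j-\ep\QQ(q_ju_j).
\]
Put $f_1=\mu\Delta v_1+v_2-v_1$ and $f_2=v_1-v_2$, and write \eqref{INS} as
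\[
\partial_tv_j+\curl v_j\times v_j+\nabla\big(\pi_j+\tfrac12|v_j|^2\big)=f_j .
\]
By \eqref{Id1} and \eqref{Id2}, the field $\tilde v_j=\cT_jv_j$ satisfies
\begin{equation}\label{vt}
\PP\big(\partial_t\tilde v_j+\curl\tilde v_j\times b_j\big)=\PP\cT_jf_j,
\end{equation}
where
\[
b_j=(D\Psi_j)^{-1}h_j,\qquad h_j=v_j\circ\Psi_j+\QQ u_j+\ep\QQ(q_ju_j).
\]
The terms removed by $\PP$ are gradients of $H^1$ functions.

We split the error as
\[
e=z+y,\qquad z_j=\PP(u_j-\tilde v_j),\qquad y_j=\PP(\cT_jv_j-v_j).
\]
By \eqref{Pb} and \eqref{Pc},
\[
\|y\|_{H^2}\lesssim\ep m\|\nabla v\|_{H^2},\qquad\|\nabla y_1\|_{H^2}=\|\curl y_1\|_{H^2}\lesssim\ep m\|\nabla v_1\|_{H^3}.
\]
Therefore
\begin{equation}\label{yest}
D_2(y)^{1/2}\lesssim\ep m\Lambda,\qquad\tn y_{2,T}\lesssim_K\ep m,\qquad\|z(0)\|_{H^2}\lesssim_Kd+\ep m .
\end{equation}

\emph{Step 2: the equation for $z$.} The pressure terms in \eqref{Sym} are gradients. Hence
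\[
\PP(\partial_tu_j+\curl u_j\times u_j)=f_j+(\cD e)_j+\delta_{j1}\PP G,
\]
where $(\cD e)_1=\mu\Delta e_1+e_2-e_1$ and $(\cD e)_2=e_1-e_2$. We subtract \eqref{vt} and use $\curl z_j=\curl u_j-\curl\tilde v_j$. This gives
\begin{equation}\label{zeq}
\partial_tz_j-(\cD e)_j=-\PP\big(\curl z_j\times u_j+\curl\tilde v_j\times z_j+\curl\tilde v_j\times g_j\big)+\PP R_j,
\end{equation}
with
\[
g_j=u_j-b_j-z_j,\qquad R_j=\delta_{j1}G-(\cT_jf_j-f_j).
\]
Since $u_j-z_j=\QQ u_j+v_j+y_j$, the order-one term $\QQ u_j$ cancels in $g_j$:
\[
g_j=y_j+(v_j-v_j\circ\Psi_j)-\ep\QQ(q_ju_j)+\big(I-(D\Psi_j)^{-1}\big)h_j .
\]
By \eqref{prod} and \eqref{Pa}, we have $\|q_ju_j\|_{H^2}\lesssim m\Lambda$ and $\|\nabla h_j\|_{H^1}\lesssim\Lambda$. With \eqref{prod}, \eqref{Pa} and \eqref{Pb} it follows that
\begin{equation}\label{gest}
\|g_j\|_{H^2}\lesssim\ep m\Lambda,\qquad\|\curl\tilde v_j\|_{H^2}\lesssim\Lambda .
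\end{equation}
Moreover $\|f_1\|_{H^2}+\|f_2\|_{H^3}\lesssim\Lambda$. So \eqref{Pb}, \eqref{Pc} and \eqref{Gest} give
\begin{equation}\label{Rest}
\|R_1\|_{N^1}+\|R_2\|_{N^2}\lesssim\ep m\Lambda .
\end{equation}

\emph{Step 3: the energy estimate.} We have $z\in L^\infty_TH^3$. Every term of \eqref{zeq} other than $\partial_tz_j$ lies in $L^2_{\rm loc}([0,T);H^2)$. We may thus take the $H^2$ inner product with $z_j$ and sum over $j$:
\[
\frac12\ddt\|z\|_{H^2}^2+\mu\|\nabla z_1\|_{H^2}^2+\|z_1-z_2\|_{H^2}^2=I_1+\dots+I_5,
\]
where
\begin{gather*}
I_1=-\mu\langle\nabla y_1,\nabla z_1\rangle_2-\langle y_1-y_2,z_1-z_2\rangle_2,\qquad I_2=\sum_j\langle R_j,z_j\rangle_2,\\
I_3=-\sum_j\langle\curl z_j\times u_j,z_j\rangle_2,\quad I_4=-\sum_j\langle\curl\tilde v_j\times z_j,z_j\rangle_2,\quad I_5=-\sum_j\langle\curl\tilde v_j\times g_j,z_j\rangle_2 .
\end{gather*}
The dissipation on the left controls $D_2(z)$. By \eqref{yest}, \eqref{Rest} and \eqref{dual},
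\[
|I_1|+|I_2|\lesssim\ep m\Lambda D_2(z)^{1/2}.
\]
For $I_3$ we use $\curl z_j\times u_j=u_j\cdot\nabla z_j+(Du_j)^\top z_j-\nabla(u_j\cdot z_j)$. The gradient does not contribute, because $\dv z_j=0$. Then \eqref{B2}, \eqref{prod} and \eqref{gest} give
\[
|I_3|+|I_4|\lesssim\Lambda D_2(z)^{1/2}\|z\|_{H^2},\qquad|I_5|\lesssim\ep m\Lambda^2\|z\|_{H^2}.
\]
By Young's inequality,
\[
\ddt\|z\|_{H^2}^2+\kappa D_2(z)\lesssim\Lambda^2\big(\|z\|_{H^2}^2+\ep^2m^2\big).
\]
Gronwall's lemma and \eqref{yest} give $\tn z_{2,T}\lesssim_Kd+\ep m$. Adding the bound for $y$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
With $C_0$ from Proposition \ref{Apriori} and $K_1$ from Lemma \ref{Lim}, set
\[
K=K_1+2C_0M\exp\big(C_0(K_1+1)^2\big).
\]
Let $\ep\le\eta_1/K$, and let $W$ be the maximal solution, with lifespan $T_\ep$. Suppose that $\tn W_{3,T'}\le K$ for some $T'\le\min(T,T_\ep)$. This holds for small $T'$, because $K>M$. Since $V-v=V^\ac+e$, estimate \eqref{Sm} and Proposition \ref{Sol} give
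\[
\|V-v\|_{L^2_{T'}L^\infty}\lesssim\|V^\ac\|_{L^2_{T'}L^\infty}+\tn e_{2,T'}\lesssim_K\ep^{1/4}+d .
\]
Also $\|\nabla^3(V-v)\|_{L^2_{T'}L^2}\lesssim K$. For $d\le1$, the first bound in \eqref{GN} and H\"older's inequality in time yield
\[
\|V-v\|_{L^2_{T'}W^{1,\infty}}\lesssim_K(\ep^{1/4}+d)^{1/3}.
\]
Choose $\ep_0$ and $\delta_0$, depending only on $M$, so that the left side is at most $1$. Then $\|V\|_{L^2_{T'}W^{1,\infty}}\le K_1+1$, and \eqref{En} improves the assumed bound to $\tn W_{3,T'}\le K/2$.

The map $T'\mapsto\tn W_{3,T'}$ is continuous, so the bound holds up to $\min(T,T_\ep)$. The densities stay in $[\frac12,\frac32]$. Lemma \ref{Loc} then gives $T_\ep\ge T$, as well as uniqueness. \qed

\subsection{Proof of Theorem \ref{T2}}
We decrease $\ep_0$ if necessary. By Theorem \ref{T1} and Lemma \ref{Lim}, $\|\Lambda\|_{L^2(0,T)}\lesssim_M1$. The difference $Z=V-\bar V$ solves
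\[
\partial_tZ+\ep^{-1}\cL Z-\cD Z=F:=-B(V,Z)-B(Z,\bar V)+\mathbf G-\bar R,
\]
and $\|Z(0)\|_{H^2}\lesssim_Ma+d+\ep$. By Lemma \ref{Press}, $\|\nabla\bar V\|_{H^2}\lesssim_M\min\{1,\Lambda\}$. Hence \eqref{B1}, \eqref{B2}, \eqref{dual}, \eqref{Gest} and the bound on $\bar R$ give
\begin{equation}\label{Fest}
|\langle F,Z\rangle_2|\lesssim_M\Lambda\big(\|Z\|_{H^2}+\ep\big)D_2(Z)^{1/2},\qquad\|F\|_{H^1}\lesssim_MD_2(Z)^{1/2}+\ep\Lambda .
\end{equation}
For small $\ep_0$, Lemma \ref{Lin} with $k=2$ yields
\[
\ddt E_2(Z)+\frac\kappa2D_2(Z)\lesssim_M\Lambda^2\big(E_2(Z)+\ep^2\big).
\]
By Gronwall's lemma,
\begin{equation}\label{Zest}
\tn Z_{2,T}\lesssim_Ma+d+\ep .
\end{equation}
In particular $m\lesssim\sup_t\|(\sigma_1,\sigma_2)\|_{H^2}\lesssim_Ma+d+\ep$. Inserting this in Proposition \ref{Sol} proves \eqref{E1}.

By \eqref{Fest} and \eqref{Zest}, $\|\cD Z+F\|_{L^2_TH^1}\lesssim_Ma+d+\ep$. Lemma \ref{Disp} therefore gives
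\begin{equation}\label{Zdisp}
\|Z^\ac\|_{L^p_TL^\ell}\lesssim_{M,p}\ep^{1/p}(a+d+\ep).
\end{equation}
The vector components of $Y$ and $Z^\ac$ coincide. The scalar components are related by
\[
q_j-\ep c_j^{-2}\pi_j=c_j^{-1}(\sigma_j-\ep c_j^{-1}\pi_j)+(q_j-c_j^{-1}\sigma_j).
\]
By \eqref{sq}, the last term is $\lesssim_M\ep m$ in $L^2_TH^2\cap L^\infty_TH^2$, and hence also in $L^p_TL^\ell$. So \eqref{E2} follows from \eqref{Zest}, and \eqref{E3} follows from \eqref{Zdisp}. \qed

\subsection{Proof of Theorem \ref{T3}}
(i) Let $v$ be the maximal solution with data $v^0$, with lifespan $T_*$. Fix $T'<\min(T,T_*)$. On $[0,T')$, assumption \eqref{Hyp} holds with some $M$ for all but finitely many terms of the sequence. By uniqueness and \eqref{E1}, $\PP u(t)\to v(t)$ in $H^2$ for each $t<T'$. Weak lower semicontinuity gives $\|v(t)\|_{H^3}\le M'$. This bound does not depend on $T'$, so $T_*\ge T$ by Lemma \ref{Loc}.

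(ii) Let $\zeta=\curl v_2^0$. We claim that $\PP(\zeta\times\nabla\phi)\ne0$ for some $\phi\in C_c^\infty$. Otherwise $\int\nabla\phi\cdot(\psi\times\zeta)\,{\rm d}x=0$ for all $\phi\in C_c^\infty$ and all divergence-free $\psi\in C_c^\infty$. That is,
\[
\dv(\psi\times\zeta)=\zeta\cdot\curl\psi-\psi\cdot\curl\zeta=0 .
\]
We can take $\psi$ equal to any given constant vector on any given ball. Thus $\curl\zeta=-\Delta v_2^0=0$, which contradicts $0\ne v_2^0\in L^2$.

Fix such a $\phi$ and put $n_0=\|\PP(\zeta\times\nabla\phi)\|_{L^2}>0$. In the rest of the proof, $C$ depends on $v$ and $\phi$, but not on $\ep$ or $\alpha$. Theorems \ref{T1} and \ref{T2} apply for small $\ep$. Since $\alpha\ge\ep$, they give
\[
\|W\|_{H^3}\le C,\qquad\|e\|_{H^2}\le C\ep\alpha,\qquad\|(\sigma_2,\QQ u_2)\|_{H^2}\le C\alpha .
\]
The equation $\partial_tu_2=-\ep^{-1}\nabla\sigma_2-u_2\cdot\nabla u_2+u_1-u_2$ then yields
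\begin{equation}\label{dt}
\|\partial_t\curl u_2\|_{L^2}\le C,\qquad\|\partial_t\QQ u_2\|_{L^2}\le C\alpha/\ep .
\end{equation}
Hence $S=\PP(\curl u_2\times\QQ u_2)$ satisfies $\|S(0)\|_{L^2}=\alpha n_0$ and $\|\partial_tS\|_{L^2}\le C\alpha/\ep$. On the other hand,
\[
\partial_te_2+S=e_1-e_2-\PP\big(\curl e_2\times\PP u_2+\curl v_2\times e_2\big),
\]
and the right side is at most $C\ep\alpha$ in $L^2$. Since $e_2(0)=0$, we obtain
\[
\|e_2(t)\|_{L^2}\ge\alpha t\,\big(n_0-Ct/\ep-C\ep\big).
\]
The first lower bound follows on taking $t=\tau\ep$, with $\tau>0$ small and fixed.

After decreasing $\tau$, \eqref{dt} also gives $\int\QQ u_2(t)\cdot\nabla\phi\,{\rm d}x\ge\frac\alpha2\|\nabla\phi\|_{L^2}^2$ for $0\le t\le\tau\ep$. By H\"older's inequality, the $L^2$ and $L^\ell$ norms of $\QQ u_2(t)$ are at least a constant times $\alpha$ on this interval. This gives the other two bounds. \qed

\subsection{Proof of Corollary \ref{Cor}}
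By interpolation, $\|\PP u^0\|_{H^2}\lesssim\delta^{1/3}M^{2/3}$, which is at most $\delta_0(M)$ for small $\delta$. Theorem \ref{T1}, applied with the zero solution of \eqref{INS} and $T=\infty$, gives global solutions with $\sup_t\|W\|_{H^3}\le K(M)$ for all $\ep\le\ep_0(M)$. Keep $W^0$ fixed and let $\ep\to0$. By Theorem \ref{T3}(i), the solution $v$ with $v^0=\PP u^0$ is global and bounded by $K(M)$. Now apply Theorems \ref{T1} and \ref{T2} to this $v$, with $K(M)$ in place of $M$. \qed

\begin{thebibliography}{99}

\bibitem{AM} D. G. Andrews, M. E. McIntyre, An exact theory of nonlinear waves on a Lagrangian-mean flow, \emph{J. Fluid Mech.} \textbf{89} (1978) 609--646.

\bibitem{Cheng12} B. Cheng, Singular limits and convergence rates of compressible Euler and rotating shallow water equations, \emph{SIAM J. Math. Anal.} \textbf{44} (2012) 1050--1076.

\bibitem{Cheng14} B. Cheng, Improved accuracy of incompressible approximation of compressible Euler equations, \emph{SIAM J. Math. Anal.} \textbf{46} (2014) 3838--3864; arXiv:1402.0267.

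\bibitem{Choi} Y.-P. Choi, Global classical solutions and large-time behavior of the two-phase fluid model, \emph{SIAM J. Math. Anal.} \textbf{48} (2016) 3090--3122.

\bibitem{CJ} Y.-P. Choi, J. Jung, Asymptotic analysis for a Vlasov--Fokker--Planck/Navier--Stokes system in a bounded domain, \emph{Math. Models Methods Appl. Sci.} \textbf{31} (2021) 2213--2295.

\bibitem{Danchin} R. Danchin, Zero Mach number limit in critical spaces for compressible Navier--Stokes equations, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{35} (2002) 27--75.

\bibitem{DG} B. Desjardins, E. Grenier, Low Mach number limit of viscous compressible flows in the whole space, \emph{Proc. R. Soc. Lond. A} \textbf{455} (1999) 2271--2279.

\bibitem{Fujii} M. Fujii, Low Mach number limit of the global solution to the compressible Navier--Stokes system for large data in the critical Besov space, \emph{Math. Ann.} \textbf{388} (2024); arXiv:2210.08743.

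\bibitem{HJ} H. Hong, K. Jong, Low Mach number limit for the compressible Euler--Navier--Stokes two-phase flow model in $\R^3$, \emph{Nonlinear Anal. Real World Appl.} \textbf{84} (2025) Paper No. 104267.

\bibitem{Kawashima} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, Doctoral thesis, Kyoto University, 1983.

\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} \textbf{120} (1998) 955--980.

\bibitem{KM} S. Klainerman, A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids, \emph{Comm. Pure Appl. Math.} \textbf{34} (1981) 481--524.

\bibitem{LNZ} F. Li, J. Ni, Z. Zhang, Low Mach number limit of the compressible Euler--Vlasov--Fokker--Planck system in the whole space, arXiv:2609.12648.

\bibitem{LNZZ} F. Li, J. Ni, Z. Zhang, Z. Zhang, Low Mach number limit of a two-phase flow model in $\R^3$, arXiv:2609.39900.

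\bibitem{LS} H.-L. Li, L.-Y. Shou, Global existence and optimal time-decay rates of the compressible Navier--Stokes--Euler system, \emph{SIAM J. Math. Anal.} \textbf{55} (2023) 1810--1846.

\bibitem{LL} S. Li, Y. Li, Low Mach number limit for a compressible two-fluid model with algebraic closure and ill-prepared initial data in critical Besov spaces, arXiv:2609.07366.

\bibitem{MB} A. J. Majda, A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{MUK} T. Makino, S. Ukai, S. Kawashima, Sur la solution \`a support compact de l'\'equation d'Euler compressible, \emph{Japan J. Appl. Math.} \textbf{3} (1986) 249--257.

\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, \emph{J. Math. Kyoto Univ.} \textbf{20} (1980) 67--104.

\bibitem{Ukai} S. Ukai, The incompressible limit and the initial layer of the compressible Euler equation, \emph{J. Math. Kyoto Univ.} \textbf{26} (1986) 323--331.

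\end{thebibliography}

\end{document}
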